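\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wSym}{wSym}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\ka}{\mathcal A}
\newcommand{\kb}{\mathcal B}
\newcommand{\kc}{\mathcal C}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kl}{\mathcal L}
\newcommand{\km}{\mathcal M}
\newcommand{\kn}{\mathcal N}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\kr}{\mathcal R}
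\newcommand{\ks}{\mathcal S}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\step}[1]{\par\smallskip\emph{#1.}}

\title[Determinantal models via an \'etale double cover]
{Determinantal models of marked elliptic surfaces via an \'etale double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rollenske, Ulivi and Zanardini that an
elliptic surface with double fibres and a relative polarisation of degree two has a
determinantal model in a weighted projective bundle. Near a double fibre, the section
ring is the ring of invariants of a quartic hypersurface under a sign change, and the
determinantal equations are the Veronese relations. The argument also identifies the
ambient bundle and recovers the birational double cover model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

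\section{Introduction}

A fibred surface with a relative polarisation can be studied through generators and
relations for its relative section ring. For an elliptic surface polarised by a
section, the outcome is the Weierstrass equation. In relative degree two, one finds an
equation $w^2=Q(x,u)$ with $Q$ a binary quartic, but only away from the double fibres.

Rollenske, Ulivi and Zanardini \cite{RUZ}, building on Ulivi's Master's thesis,
determined what happens when double fibres are present. Their main theorem
\cite[Theorem~6.3]{RUZ} embeds the ample model in a $\IP(1,1,2,2,3)$-bundle, where it
is locally cut out by the $2\times2$ minors of a symmetric $3\times3$ matrix. They
first compute the section ring of the non-reduced fibre, using sections with prescribed
divisors, the base-point-free pencil trick and an adjustment of lifts. They then extend
the generators and relations to a neighbourhood of the fibre, and globalise by twisting
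until certain obstruction groups vanish.

In this paper, we replace these steps by extracting a square root $s$ of a local
parameter $T$ on the base. This gives an \'etale double cover of a neighbourhood of the
double fibre. The cover has no multiple fibre, so it has an equation $w^2=Q(x,u)$.
Riemann--Roch shows that, in suitable coordinates, the deck transformation fixes $x$
and changes the signs of $s,u,w$. The invariants are therefore generated by $x$ and the
entries of
\begin{equation}\label{eq: veronese}
\mat{s\\u\\w}\mat{s&u&w}=\mat{T&X_1&Y_1\\X_1&Y_0&Z\\Y_1&Z&F_4},
\end{equation}
which is the matrix of \cite{RUZ}. We carry this out in Section~\ref{sect: local}.

The main theorem (Theorem~\ref{thm: main}) follows in Section~\ref{sect: global}. There
is no lifting problem, because the formulas $Y_0=X_1^2/T$ and $Z=X_1Y_1/T$ make sense
globally. For the same reason, the global equations that \cite[Theorem~6.4]{RUZ}
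provides under a splitting condition need neither a twist nor a vanishing hypothesis
(Theorem~\ref{thm: split}). In Section~\ref{sect: double cover} we read off the other
model of that paper, the birational double cover \cite[Theorem~4.3]{RUZ}, from the same
equations. No result of \cite{RUZ} is used in our proofs.

The methods we combine are classical. Removing a multiple fibre by base change and
normalisation goes back to Kodaira; see \cite[Sections~III.9 and~V.13]{BHPV}. Computing
a section ring from the eigenspaces on an \'etale cover is Reid's method for Godeaux
surfaces \cite{Reid} (see also \cite{Coughlan}), and Horikawa \cite{Horikawa} describes
Enriques surfaces through their K3 covers in a similar spirit. Related descriptions of
elliptic surfaces with a bisection, over orbifold curves, appear in \cite{IZ}. The local
branch equation in Section~\ref{sect: double cover} is a critical binary quartic in the
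sense of Cremona, Fisher and Stoll \cite[Section~5]{CFS}.

\section{Generalities on elliptic fibrations and graded algebras}

All varieties are defined over $\IC$.

\subsection{Elliptic fibrations}
Let $f\colon S\to C$ be a \textbf{relatively minimal elliptic fibration}. By this we
mean a projective morphism from a smooth surface onto a smooth, not necessarily
complete, curve, such that the general fibre is a smooth connected curve of genus one
and $K_S$ is $f$-nef. Then $K_S$ has degree zero on every component of a fibre.

Fix $c\in C$ and write $S_c=mF$, where the \textbf{multiplicity} $m$ is the greatest
common divisor of the coefficients of $S_c$. Let $D>0$ be a divisor supported on $S_c$.
By Zariski's lemma \cite[Lemma~III.8.2]{BHPV} we have $D^2\le0$, with equality exactly
when $D$ is a multiple of $F$. By adjunction, $D^2$ is even. Hence every $f$-nef line
bundle $\km$ satisfies
\begin{equation}\label{eq: zariski}
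\km\cdot D-D^2\ge\min\{\km\cdot F,\,2\}.
\end{equation}
The next lemma is standard (compare \cite{CF,CFHR}), and we include a proof for
completeness.

\begin{lem}\label{lem: vanishing}
Let $\km$ be an $f$-nef line bundle.
\begin{enumerate}
\item If $\km\cdot F\ge1$, then $(R^1f_*\km)_c=0$.
\item If $\km\cdot F\ge2$, then the sections in $(f_*\km)_c$ have no common zero on
$S_c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi$ be a fibre of a smooth fibred surface $V$, and let $\kn$ be a line bundle
with
\begin{equation}\label{eq: criterion}
(\kn-K_V-D)\cdot D>0\qquad\text{for all }0<D\le\Phi.
\end{equation}
Then each such $D$ has a component $\Theta$ with $(\kn-K_V-D)\cdot\Theta>0$. The kernel
$\kn(\Theta-D)|_\Theta$ of $\kn|_D\to\kn|_{D-\Theta}$ thus has degree greater than
$2p_a(\Theta)-2$, so its $H^1$ is zero. By induction $H^1(\Phi,\kn)=0$, and by base
change the first direct image of $\kn$ vanishes at the point below $\Phi$. Together with
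\eqref{eq: zariski}, this proves (i).

For (ii), let $b\colon V\to S$ be the blow-up at a point $p\in S_c$, with exceptional
curve $E$, and take $\kn=b^*\km(-E)$. If $D=b^*D'-aE$, then
\[
(\kn-K_V-D)\cdot D=\km\cdot D'-D'^2+a(a-2).
\]
This is positive for $D'>0$ by \eqref{eq: zariski}, and for $D'=0$ because then $a<0$.
So \eqref{eq: criterion} holds, and $(f_*\km)_c$ surjects onto
$H^0(E,b^*\km)=\km|_p$.
\end{proof}

\subsection{Graded algebras}
For vector bundles $\kf_1,\kf_2,\kf_3$ on $C$, we write
$\wSym_{(1,2,3)}(\kf_1,\kf_2,\kf_3)$ for the symmetric algebra of their direct sum, with
$\kf_i$ placed in degree $i$. Its relative $\Proj$ is the \textbf{weighted projective
bundle} $\IP_{(1,2,3)}(\kf_1,\kf_2,\kf_3)$.

We denote by $I_2(M)$ the ideal of $2\times2$ minors of a matrix $M$, and recall the
equations of the Veronese surface.

\begin{lem}\label{lem: veronese}
Let $P$ be a ring and $(V_{ij})$ a symmetric $3\times3$ matrix of indeterminates. Then
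$V_{ij}\mapsto v_iv_j$ identifies $P[V_{ij}]/I_2(V_{ij})$ with the subring of
$P[v_1,v_2,v_3]$ spanned by the monomials of even degree.
\end{lem}

\begin{proof}
The minors $V_{ij}V_{kl}-V_{il}V_{kj}$ allow us to exchange any two indices in a
monomial. Thus the classes of monomials in the $V_{ij}$ correspond bijectively to the
monomials of even degree in the $v_i$.
\end{proof}

\section{Marked elliptic surfaces and their section rings}

We use the terminology of \cite[Section~3]{RUZ}.

\begin{defin}
A \textbf{marked elliptic surface} is a relatively minimal elliptic fibration
$f\colon S\to C$ together with an $f$-nef line bundle $\kl$ of degree two on the fibres.
Its \textbf{relative section ring} and its \textbf{ample model} are
\[
\kr=\bigoplus_{n\ge0}\ke_n\quad\text{and}\quad X=\Proj_C\kr,
\qquad\text{where }\ke_n=f_*\kl^{n}.
\]
\end{defin}

From now on we fix such a surface. We have $\ke_0=\ko_C$, and for $n\ge1$ the
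torsion-free sheaf $\ke_n$ is a vector bundle of rank $2n$. The multiplicity of every
fibre divides two. Let $\Delta$ be the reduced divisor on $C$ below the double fibres,
and write $S_c=2F_c$ for $c\in\Delta$, so that $\kl\cdot F_c=1$.

The generic fibre is a double cover of $\IP^1$ with four branch points. Its section ring
is $\IC(C)[x,u,w]/(w^2-Q(x,u))$, where $x,u,w$ have degrees $1,1,2$ and $Q$ is a
squarefree quartic. Let $\tau\colon w\mapsto-w$ be the unique non-trivial automorphism of
this ring that is the identity in degrees at most one. We denote by
$\ke_n^\pm\subset\ke_n$ the subsheaf on which $\tau=\pm1$. In particular, $\ke_2^-$ is a
line bundle.

\section{The local structure of the section ring}\label{sect: local}

In this section we fix $c\in C$ and set $A=\ko_{C,c}$. We write $R$, $R_n$ and $R_n^\pm$
for the stalks at $c$ of $\kr$, $\ke_n$ and $\ke_n^\pm$.

\subsection{Non-multiple fibre}
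This case is well known.

\begin{prop}\label{prop: quartic}
Suppose that $c\notin\Delta$. If $x,u$ is a basis of $R_1$ and $w$ generates $R_2^-$,
then $R=A[x,u,w]/(w^2-Q(x,u))$ for a quartic form $Q$ over $A$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem: vanishing}(ii), the sections $x,u$ define a morphism $S_c\to\IP^1$,
which is onto because $\kl$ has positive degree. So $x^2,xu,u^2$ are linearly independent
in $R_2\otimes_A\IC$ and extend to a basis $x^2,xu,u^2,w_0$ of $R_2$. For $n\ge3$,
Lemma~\ref{lem: vanishing}(i) and the Koszul sequence
\[
0\longrightarrow\kl^{n-2}\longrightarrow\kl^{n-1}\oplus\kl^{n-1}
\xrightarrow{\ (x,u)\ }\kl^{n}\longrightarrow0
\]
near $S_c$ give $R_n=xR_{n-1}+uR_{n-1}$. Thus $1$ and $w_0$ generate $R$ as an
$A[x,u]$-module. They generate it freely, since $R_n$ has rank $(n+1)+(n-1)$ for $n\ge1$.
Completing the square, we may assume that $w_0^2\in A[x,u]$. Then $R_2^-=Aw_0$, and $w$
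is a unit multiple of $w_0$.
\end{proof}

\subsection{Double fibre}
Now suppose that $S_c=2F$, and let $T$ be a uniformiser of $A$.

\begin{prop}\label{prop: double}
There is a basis $X_0,X_1$ of $R_1$ with $X_1|_F=0$. For every such basis and every
generator $Y_1$ of $R_2^-$, the following hold.
\begin{enumerate}
\item The elements $Y_0=X_1^2/T$, $Z=X_1Y_1/T$ and $Y_1^2/T$ belong to $R$.
\item The $A$-modules $R_2^+$, $R_3^-$ and $R_4^+$ have the respective bases
\[
\{X_0^2,\,X_0X_1,\,Y_0\},\qquad\{X_0Y_1,\,Z\},\qquad
\{X_0^4,\,X_0^3X_1,\,X_0^2Y_0,\,X_0X_1Y_0,\,Y_0^2\}.
\]
\item If $F_4(X_0,X_1,Y_0)$ is the expression of $Y_1^2/T$ in the last basis, then
\begin{equation}\label{eq: local model}
R=A[X_0,X_1,Y_0,Y_1,Z]\Big/I_2\mat{T&X_1&Y_1\\X_1&Y_0&Z\\Y_1&Z&F_4}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Shrink $C$ so that $T$ is a regular function with divisor $c$.

\step{The cover}
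Let $C'\to C$ be the double cover $s^2=T$, and let $A'=A[s]/(s^2-T)$ be its local ring at
the point $c'$ over $c$. Let $S'$ be the normalisation of $S\times_CC'$, with projection
$\pi\colon S'\to S$. Locally on $S$ we have $T=eg^2$, where $e$ is a unit and $g$ is an
equation of $F$, and $S'$ is given by $(s/g)^2=e$. Hence $\pi$ is \'etale and
\begin{equation}\label{eq: pushforward}
\pi_*\ko_{S'}=\ko_S\oplus s\,\ko_S(F).
\end{equation}
As $K_{S'}=\pi^*K_S$, the fibration $S'\to C'$ with $\kl'=\pi^*\kl$ is again a marked
elliptic surface. Its fibre over $c'$ is $F'=\pi^*F$, which has the same coefficients as
$F$ and so is not multiple. Proposition~\ref{prop: quartic} therefore applies to the
stalk $R'$ of its section ring at $c'$.

Call an element of $R'$ \emph{even} or \emph{odd} if the deck transformation of $\pi$
multiplies it by $+1$ or $-1$. Then $s$ is odd and $R$ is the even part of $R'$. On the
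generic fibre, the deck transformation acts only on the extended scalars, so it commutes
with $\tau$.

\step{The signs}
Let $n\ge1$. By Lemma~\ref{lem: vanishing}(i) on $S'$ and by \eqref{eq: pushforward},
\[
R'_n/sR'_n=H^0(F',\kl'^n)=H^0(F,\kl^n)\oplus H^0(F,\kl^n(F)),
\]
and the corresponding groups $H^1$ vanish. This is the decomposition into even and odd
parts. Since $F^2=K_S\cdot F=0$ and $\kl\cdot F=1$, both parts have dimension $n$ by
Riemann--Roch.

The case $n=1$ gives a basis $x,u$ of $R'_1$ with $x$ even and $u$ odd. Choose a
generator $w$ of $(R'_2)^-$ that is either even or odd. Then $x^2,u^2,xu,w$ is a basis of
$R'_2$, and its first two members are even. By the case $n=2$, the generator $w$ is odd.

Consequently $R_1=Ax\oplus Asu$ and $R_2^-=Asw$. The section $su$ vanishes on $F$ and $x$
does not, which proves the first assertion. If $X_0,X_1,Y_1$ are any elements as in the
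statement, then $X_0=\alpha x+\beta su$ and $X_1=s(\gamma sx+\delta u)$ with coefficients
in $A$ and $\alpha\delta$ a unit. So $(X_0,X_1/s,Y_1/s)$ is another valid choice of
$(x,u,w)$, and we make this choice.

\step{The invariants}
We now have $Y_0=u^2$, $Z=uw$ and $Y_1^2/T=w^2$. These are even, which proves (i). The
eigenspaces of $\tau$ on $R'$ are $A'[x,u]$ and $wA'[x,u]$, and $A'=A\oplus As$. Listing
the even monomials, we obtain the bases in (ii):
\[
\{x^2,\,sxu,\,u^2\},\qquad\{sxw,\,uw\},\qquad
\{x^4,\,sx^3u,\,x^2u^2,\,sxu^3,\,u^4\}.
\]
Finally, Proposition~\ref{prop: quartic} gives
\[
R'=A[x][s,u,w]\big/\bigl(s^2-T,\ w^2-F_4(x,su,u^2)\bigr).
\]
Both relations are even, so $R$ is the quotient of the even part of $A[x][s,u,w]$ by the
same two relations. By Lemma~\ref{lem: veronese}, this even part is generated over $A[x]$
by the entries of the left-hand side of \eqref{eq: veronese}, subject only to the
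$2\times2$ minors. The two relations replace the corner entries by $T$ and $F_4$. This
proves (iii).
\end{proof}

\begin{rem}\label{rem: unit}
Statements (i)--(iii) also hold for $c\notin\Delta$, with $T$ any unit of $A$ and
$X_0,X_1$ any basis of $R_1$. Indeed, the three minors containing $T$ then generate the
others. They eliminate $Y_0$ and $Z$ and leave the quartic relation of
Proposition~\ref{prop: quartic}.
\end{rem}

\section{Determinantal models in weighted projective bundles}\label{sect: global}

To globalise Proposition~\ref{prop: double}, we only need a global choice of $X_1$.

\begin{defin}
A line subbundle $\ka_1\subset\ke_1$ is \textbf{adapted} if it is contained in
$f_*\kl(-\sum_{c\in\Delta}F_c)$. The \textbf{splitting condition} of
\cite[Definition~6.1]{RUZ} asks for a decomposition $\ke_1=\ka_0\oplus\ka_1$ with $\ka_1$
adapted.
\end{defin}

We can now prove the main theorem.

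\begin{thm}\label{thm: main}
Adapted subbundles exist. If $\ka_1$ is one of them and
\[
\kb_0=\ka_1^{2}(\Delta),\qquad\kc_0=\ka_1\otimes\ke_2^-(\Delta),
\]
then $\kr$ is a quotient of $\ks=\wSym_{(1,2,3)}(\ke_1,\kb_0\oplus\ke_2^-,\kc_0)$. The
resulting closed embedding
\[
X\hookrightarrow\IP_{(1,2,3)}(\ke_1,\kb_0\oplus\ke_2^-,\kc_0)
\]
is defined, locally on $C$, by the minors in \eqref{eq: local model}, where $T$ is a
local equation of $\Delta$.
\end{thm}

\begin{proof}
For $c\in\Delta$, the germs of $\ke_1$ vanishing on $F_c$ form the preimage of a line
$\ell_c\subset\ke_1\otimes\IC(c)$, namely the line spanned by $X_1$ in
Proposition~\ref{prop: double}. On an affine open set containing $\Delta$, the Chinese
remainder theorem gives a non-zero section of $\ke_1$ whose value at each $c\in\Delta$
spans $\ell_c$. The line subbundle of $\ke_1$ containing this section is adapted.

Let $\ka_1$ be adapted. By Proposition~\ref{prop: double}(i), the multiplication maps
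$\ka_1^2\to\ke_2$ and $\ka_1\otimes\ke_2^-\to\ke_3$ vanish along $\Delta$. They thus
extend to maps $\kb_0\to\ke_2$ and $\kc_0\to\ke_3$, and we obtain a homomorphism
$\ks\to\kr$.

Near any point of $C$, choose a basis $X_0,X_1$ of $\ke_1$ with $X_1$ in $\ka_1$, and a
generator $Y_1$ of $\ke_2^-$. Then $\kb_0$ and $\kc_0$ are generated by
$Y_0=(X_1\otimes X_1)/T$ and $Z=(X_1\otimes Y_1)/T$. By
Proposition~\ref{prop: double}(iii) and Remark~\ref{rem: unit}, the map $\ks\to\kr$ is
surjective with the stated kernel.
\end{proof}

The matrix itself has a global meaning. Put
$(\kp_1,\kp_2,\kp_3)=(\ko_C(-\Delta),\ka_1,\ke_2^-)$, regarded as subsheaves of $\kr$.
The $(i,j)$ entry is then the multiplication map $\kp_i\otimes\kp_j(\Delta)\to\kr$. The
$(1,1)$ entry is the canonical section $t_\Delta$ of $\ko_C(\Delta)$, and every entry
except $F_4$ comes with a lift to $\ks$. The splitting condition provides the missing
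lift.

\begin{thm}\label{thm: split}
Suppose that $\ke_1=\ka_0\oplus\ka_1$ with $\ka_1$ adapted, and keep the notation of
Theorem~\ref{thm: main}. Then
\begin{gather*}
\ke_2^+=(\ka_0\otimes\ke_1)\oplus\kb_0,\qquad
\ke_3^-=(\ka_0\otimes\ke_2^-)\oplus\kc_0,\\
\ke_4^+=\ka_0^4\oplus(\ka_0^3\otimes\ka_1)\oplus(\ka_0^2\otimes\kb_0)
\oplus(\ka_0\otimes\ka_1\otimes\kb_0)\oplus\kb_0^2.
\end{gather*}
Let $X_0,X_1,Y_0,Y_1,Z$ be the global coordinates given by the inclusions of
$\ka_0,\ka_1,\kb_0,\ke_2^-,\kc_0$ in $\ks$. Then
$F_4\colon(\ke_2^-)^2(\Delta)\to\ke_4^+$ is a global polynomial in $X_0,X_1,Y_0$, and
\[
\kr\cong\ks\Big/I_2\mat{t_\Delta&X_1&Y_1\\X_1&Y_0&Z\\Y_1&Z&F_4}.
\]
\end{thm}

\begin{proof}
The three direct sums are subsheaves of $\ks$. By Proposition~\ref{prop: double}(ii) and
Remark~\ref{rem: unit}, they map isomorphically onto $\ke_2^+$, $\ke_3^-$ and $\ke_4^+$.
Hence $F_4$ lifts to $\ks$, and the resulting global matrix restricts to the one in
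\eqref{eq: local model} at every point of $C$.
\end{proof}

\begin{rem}
In \cite[Theorem~6.4]{RUZ}, the bundles $\kb_0$ and $\kc_0$ are the quotients
$\ke_2^+/(\ka_0\otimes\ke_1)$ and $\ke_3^-/(\ka_0\otimes\ke_2^-)$, twisted by $-2mc$ and
$-mc$ for a general point $c$, and the entry $X_1$ is multiplied by an equation of $mc$.
The presentation is stated there for large $m$, and for $m=0$ if two cohomology groups
vanish. Theorem~\ref{thm: split} gives the case $m=0$ unconditionally. This is also the
only value for which $F_4$ can be a combination of the five monomials above. For $m>0$,
the minors would force $Y_0=Z=0$ over $c$, so the smooth fibre $S_c$ would have an
equation $Y_1^2=X_0^3(\alpha X_0+\beta X_1)$.
\end{rem}

\begin{rem}
In Theorem~\ref{thm: split}, let $C=\IP^1$, $\ka_i=\ko(-a_i)$, $\ke_2^-=\ko(-b)$ and
$k=\deg\Delta$. The ambient space is then the toric fivefold with weight matrix
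\[
\mat{t_0&t_1&X_0&X_1&Y_0&Y_1&Z\\1&1&a_0&a_1&2a_1-k&b&a_1+b-k\\0&0&1&1&2&2&3}
\]
and irrelevant ideal $(t_0,t_1)\cap(X_0,X_1,Y_0,Y_1,Z)$, and $F_4$ has bidegree
$(2b-k,4)$.
\end{rem}

\section{The birational double cover model}\label{sect: double cover}

We conclude by relating $X$ to the ruled surface $\alpha\colon W=\IP(\ke_1)\to C$. By
Lemma~\ref{lem: vanishing}(ii), the bundles $\kl^2$ and $\kl^3$ are relatively generated.
So the natural map $\varphi\colon S\to X$ is a birational morphism onto a normal surface,
and $\tilde\kl=\ko_X(1)$ is a line bundle with $\varphi^*\tilde\kl=\kl$. For $c\in\Delta$,
let $G_c\subset X$ and $\Gamma_c\subset W$ be the reduced fibres over $c$.

We need one more property of the local equations.

\begin{lem}\label{lem: units}
In Proposition~\ref{prop: double}, write
\[
F_4=\lambda_0X_0^4+\lambda_1X_0^3X_1+\lambda_2X_0^2Y_0+\lambda_3X_0X_1Y_0+\lambda_4Y_0^2.
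\]
Then $\lambda_0$ and $\lambda_4$ are units of $A$.
\end{lem}

\begin{proof}
We return to the cover $S'$. Apply Lemma~\ref{lem: vanishing}(ii) to $\kl^3$ and
$\kl^2(F)$. By \eqref{eq: pushforward}, the even elements of $R'_3$ have no common zero on
$F'$, and neither do the odd elements of $R'_2$.

Modulo $(s,x)$, the even elements of $R'_3$ are multiples of $uw$. At a zero of $x$ on
$F'$ we therefore have $0\ne w^2=\lambda_4u^4$. Modulo $(s,u)$, the odd elements of $R'_2$
are multiples of $w$. At a zero of $u$ on $F'$ we therefore have $0\ne w^2=\lambda_0x^4$.
Both zeros exist, because $\kl'$ has positive degree on $F'$.
\end{proof}

\begin{thm}\label{thm: double cover}
The map $X\dashrightarrow W$ defined by $\ke_1$ has the following structure.
\begin{enumerate}
\item Its base scheme consists of one reduced point $q_c\in G_c$ for each $c\in\Delta$,
and $X$ is smooth at these points.
\item Let $\sigma\colon\hat X\to X$ be their blow-up, with exceptional divisor $\hat E$.
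The direct image of $\sigma^*\tilde\kl(-\hat E)$ on $C$ is $\ke_1$. It generates this line
bundle and defines a morphism $\hat\theta\colon\hat X\to W$.
\item In the Stein factorisation $\hat X\to\bar X\to W$ of $\hat\theta$, the first map
contracts exactly the strict transforms $\hat G_c$ of the $G_c$, which are integral curves
of arithmetic genus one.
\item The second map is a double cover with branch divisor $B=B_0+\sum_{c\in\Delta}\Gamma_c$
and associated line bundle $\alpha^*\kn\otimes\ko_W(2)$, where
$\kn=(\ke_2^-)^\vee(\Delta)$.
\item The curve $B_0$ meets $\Gamma_c$ only at $p_c=\hat\theta(\hat G_c)$, with
intersection multiplicity four, and has there a singularity of type $A_{n+3}$ for some
$n\ge0$. That is, $B$ has a singularity of type $J_{2,n}$ at $p_c$.
\end{enumerate}
\end{thm}

\begin{proof}
Over $C\setminus\Delta$, the map is a finite double cover by
Proposition~\ref{prop: quartic}. So we fix $c\in\Delta$ and use \eqref{eq: local model}
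and Lemma~\ref{lem: units}.

\step{The base point}
Set $X_0=X_1=0$. If also $Y_0=0$, the minors force $Y_1=Z=0$, so the base scheme lies in
$\{Y_0\ne0\}$. There the minors reduce to $T=Y_1=0$ and $Z^2=\lambda_4Y_0^3$. Hence
\[
\bigl(R/(X_0,X_1)\bigr)[Y_0^{-1}]=\IC[\zeta^{\pm1}],\qquad\zeta=Z/Y_0,\quad\deg\zeta=1.
\]
The base scheme is thus one reduced point $q_c$, whose maximal ideal is generated by the
two functions $X_0/\zeta$ and $X_1/\zeta$. This proves (i) and (ii). It also shows that
the exceptional curve over $q_c$ maps isomorphically onto $\Gamma_c$.

\step{The contracted curve}
Since $X_1^2$ and $Y_1^2$ lie in $TR$, the curve $G_c$ is given by $T=X_1=Y_1=0$ and
\[
Z^2=Y_0\bigl(\lambda_0X_0^4+\lambda_2X_0^2Y_0+\lambda_4Y_0^2\bigr).
\]
This is a Weierstrass curve in $\IP(1,2,3)$, and $q_c$ is its smooth point at infinity. As
$X_1$ vanishes on it, $\hat G_c\cong G_c$ is contracted to the point $p_c=\{T=X_1=0\}$.
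This proves (iii).

\step{The branch divisor}
From $Y_1^2=TF_4$ and $TY_0=X_1^2$ we get $(TY_1)^2=Th$, where
\[
h=T^2X_0^3(\lambda_0X_0+\lambda_1X_1)+TX_0X_1^2(\lambda_2X_0+\lambda_3X_1)+\lambda_4X_1^4.
\]
The element $TY_1$ generates $\kn^\vee=\ke_2^-(-\Delta)$ at $c$. So multiplication gives a
global map $(\kn^\vee)^2\to\Sym^4\ke_1$, and hence a double cover of $W$ with associated
line bundle $\alpha^*\kn\otimes\ko_W(2)$. This cover equals $X$ over $C\setminus\Delta$.
Near $\Gamma_c$, its branch divisor $\{Th=0\}$ is reduced, because $T\nmid h$ and $h$ is
squarefree over $\IC(C)$. The cover is therefore normal. So it is the normalisation of $W$
in $\IC(S)$, which is $\bar X$. This proves (iv).

Finally, $B_0=\{h=0\}$ near $\Gamma_c$, and $h\equiv\lambda_4X_1^4\pmod T$. Thus $B_0$
cuts out $4p_c$ on $\Gamma_c$. In the local coordinates $T$ and $X_1/X_0$, the leading term
of $h/X_0^4$ is $\lambda_0(c)T^2$. So the reduced curve $B_0$ has a double point at $p_c$,
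necessarily of some type $A_r$. It is not a node, because its tangent cone is a double
line. It is not an ordinary cusp, because such a cusp meets every smooth curve with
multiplicity at most three. Hence $r\ge3$, which proves (v).
\end{proof}

\begin{thebibliography}{CFHR99}

\bibitem[BHPV04]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, second edition, Springer, Berlin, 2004.

\bibitem[CF96]{CF}
F.~Catanese and M.~Franciosi,
\emph{Divisors of small genus on algebraic surfaces and projective embeddings},
Israel Math. Conf. Proc. \textbf{9} (1996), 109--140.

\bibitem[CFHR99]{CFHR}
F.~Catanese, M.~Franciosi, K.~Hulek and M.~Reid,
\emph{Embeddings of curves and surfaces},
Nagoya Math. J. \textbf{154} (1999), 185--220.

\bibitem[CFS10]{CFS}
J.~E. Cremona, T.~A. Fisher and M.~Stoll,
\emph{Minimisation and reduction of 2-, 3- and 4-coverings of elliptic curves},
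Algebra Number Theory \textbf{4} (2010), 763--820.

\bibitem[Cou09]{Coughlan}
S.~Coughlan,
\emph{Extending hyperelliptic K3 surfaces, and Godeaux surfaces with torsion
$\mathbb Z/2$}, arXiv:0909.5548.

\bibitem[Hor78]{Horikawa}
E.~Horikawa,
\emph{On the periods of Enriques surfaces. I},
Math. Ann. \textbf{234} (1978), 73--88.

\bibitem[IZ25]{IZ}
G.~Inchiostro and J.~Zhao,
\emph{Moduli of surfaces fibered in (log) Calabi--Yau pairs II: elliptic surfaces},
arXiv:2512.24017.

\bibitem[Rei78]{Reid}
M.~Reid,
\emph{Surfaces with $p_g=0$, $K^2=1$},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25} (1978), 75--92.

\bibitem[RUZ26]{RUZ}
S.~Rollenske, A.~Ulivi and A.~Zanardini,
\emph{Explicit birational models of marked elliptic surfaces of relative degree two},
arXiv:2608.19970.

\end{thebibliography}

\end{document}
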